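\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{K\"ahler potentials and symplectic surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Park and Stipsicz proved that a connected, negative definite
configuration of symplectic surfaces in a symplectic 4-manifold can be
replaced symplectically by any smoothing of any normal surface
singularity with the same resolution graph. We give a short proof of
this theorem which uses no contact topology. Near the configuration the
symplectic form has a K\"ahler potential with logarithmic poles.
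Truncating the potential contracts the configuration to the given
singularity, and a small perturbation then smooths it.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The rational blow-down of Fintushel--Stern \cite{FS} and J.~Park
\cite{JP} removes a neighbourhood of a chain of spheres from a
4-manifold and inserts a rational homology ball. The chain is modelled
on the resolution of a cyclic quotient singularity, and the ball is a
smoothing of that singularity. Symington \cite{Sym1, Sym2} showed that
the operation is symplectic when the spheres are. Gay and Stipsicz
\cite{GS} treated many further configurations and conjectured that the
same holds for every negative definite one. Their conjecture was proved
by H.~Park and Stipsicz \cite{PS}. The purpose of this note is to give a
simpler proof of the main theorem of \cite{PS}.

Let $(X,\omega)$ be a closed symplectic 4-manifold, and let
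$C=C_1\cup\dots\cup C_m$ be a union of closed, connected, embedded
surfaces in $X$ such that
\begin{itemize}
\item the $C_i$ are symplectic and $C$ is connected,
\item two distinct surfaces are either disjoint or meet
  $\omega$-orthogonally in a single point, and
\item the matrix $I=(C_i\cdot C_j)$ is negative definite.
\end{itemize}
We write $\Gamma_C$ for the plumbing graph of $C$, decorated with the
genera and the self-intersections. Let $(S,0)$ be any normal surface
singularity which has a good resolution with dual graph $\Gamma_C$, and
let $W_C$ be the Milnor fiber of any smoothing of $(S,0)$.

\begin{theorem}[Park--Stipsicz \cite{PS}]\label{thm:main}
Let $\nu C$ be a tubular neighbourhood of $C$. For a suitable
orientation-reversing diffeomorphism
$\phi\colon\partial(X-\Int\nu C)\to\partial W_C$, the 4-manifold
\[
X_C=(X-\Int\nu C)\cup_\phi W_C
\]
carries a symplectic form which agrees with $\omega$ on $X-\nu C$.
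\end{theorem}

The proof in \cite{PS} starts from the convex neighbourhood of $C$ built
in \cite{GS} and constructs an open book on its boundary. It then
recognizes the contact structure as that of the link of $(S,0)$, using
the Giroux correspondence and the existence and classification theorems
for horizontal open books of Caubel--N\'emethi--Popescu-Pampu
\cite{CNP}. A second route, which avoids open books, comes from the work
of McLean \cite{McL} and Li--Mak \cite{LM}; see
\cite[Proposition~2.1]{LMin}. There one constructs Liouville vector
fields with controlled behaviour near a symplectic divisor, proves that
the resulting contact structure is unique, and compares it with that of
the link. Both routes end with a gluing along contact hypersurfaces.

The idea of the present proof is to change $\omega$ near $C$ until it is
the standard form of the singularity, so that there are no contact
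structures to compare. Embed $S$ in $\C^n$ and let $\rho=|z|^2$. By
negative definiteness, a neighbourhood of $C$ can be identified with a
neighbourhood of the exceptional curve in the resolution in such a way
that
\[
\omega=dd^c(\varphi+\rho)\qquad\text{away from } C,
\]
where $\varphi$ is plurisubharmonic and tends to $-\infty$ along $C$.
Let $h$ be a nondecreasing convex function which is constant near
$-\infty$ and is the identity above a very negative level. Then
\[
\omega'=dd^c\bigl(h(\varphi)+\rho\bigr)
\]
is again symplectic away from $C$. It equals $\omega$ outside a small
neighbourhood of $C$, and closer to $C$ it is the standard form of
$\C^n$ restricted to $S$. This last form survives the passage from $S$
to a nearby smooth fiber, because nondegeneracy is an open condition.

The separate ingredients are classical. The construction of $\varphi$
adapts Grauert's construction of pseudoconvex neighbourhoods \cite{Gr}
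to real coefficients. The linear system for these coefficients, and the
use of Moser's method to pass to a model, are as in \cite{GS}.
Truncation by a convex function is a standard device of pluripotential
theory. The idea of globalizing a deformation when the singular point
already has a holomorphic model goes back to McCarthy--Wolfson \cite{MW}
(see the introduction of \cite{GS}), and related surgeries appear in
\cite{ST}. K\"ahler forms on resolutions with small exceptional curves
are used in \cite{ST, CFM}, and K\"ahler models for neighbourhoods of
symplectic configurations are built in \cite{MR}. What we add is the
observation that the \emph{given} areas can be realized on the
\emph{given} resolution by a potential, whose truncation then produces
the holomorphic model.

Section~\ref{sec:prelim} collects standard facts about singularities and
neighbourhoods. In Section~\ref{sec:pot} we construct the potential and
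prove Theorem~\ref{thm:main}. Section~\ref{sec:example} contains an
example in which the potential is explicit.

\section{Singularities and neighbourhoods}
\label{sec:prelim}

We put $d^c=\frac{\sqrt{-1}}{4\pi}(\bar\partial-\partial)$, so that
$dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. On $\C^n$ let
$\lambda=d^c|z|^2$ and $\omega_0=d\lambda$, and let $B_r$ be the closed
ball of radius $r$ about the origin.

\begin{definition}
A {\bf smoothing} of $(S,0)$ is a flat holomorphic germ
$\tau\colon(\mathcal S,0)\to(\C,0)$ whose fibers $S_t=\tau^{-1}(t)$ are
nonsingular for $t\neq0$, together with an isomorphism
$(S_0,0)\cong(S,0)$.
\end{definition}

We fix an embedding $(\mathcal S,0)\subset(\C^n,0)$ and write $S=S_0$.
By flatness, at the points of $S-\{0\}$ the space $\mathcal S$ is
nonsingular and $\tau$ is a submersion. All small spheres $\partial B_r$
are transverse to $S$. For $r$ small and $0<|t|\ll r$, the compact
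manifold $S_t\cap B_r$ is the Milnor fiber $W_C$; its diffeomorphism
type does not depend on $r$ and $t$.

Let $p\colon\tilde S\to S$ be the good resolution with graph $\Gamma_C$.
Write $E=p^{-1}(0)=E_1\cup\dots\cup E_m$, with $E_i$ corresponding to
$C_i$, and set
\[
\rho=|z|^2\circ p,\qquad N_r=p^{-1}(S\cap B_r).
\]
A tubular neighbourhood of a configuration means a closed smooth regular
neighbourhood, that is, a plumbing of normal disk bundles with rounded
corners. Two topological facts underlie the definition of $X_C$:
\begin{itemize}
\item[(T1)] for small $r$, the set $N_r$ is a tubular neighbourhood of
  $E$ \cite{Mum, Dur};
\item[(T2)] if one tubular neighbourhood of a configuration lies in the
  interior of another, then the region between them is a product collar
  (uniqueness of regular neighbourhoods \cite{Hir}).
\end{itemize}

We also need the usual neighbourhood theorem for orthogonal
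configurations, cf.\ \cite[Theorem~3.1]{GS} and \cite{Gua}. It has
nothing to do with definiteness or with singularities, and we include
its proof only for completeness.

\begin{proposition}\label{prop:moser}
Suppose that $C\subset(X_1,\omega_1)$ and $C'\subset(X_2,\omega_2)$ are
configurations of closed symplectic surfaces in symplectic 4-manifolds,
with orthogonal intersections and with the same decorated graph. If
$\int_{C_i}\omega_1=\int_{C_i'}\omega_2$ for all $i$, then there is a
symplectomorphism between neighbourhoods of $C$ and $C'$ which takes
each $C_i$ to $C_i'$.
\end{proposition}

\begin{proof}
Near a double point choose coordinates $(x,y)\in\R^2\times\R^2$ in which
the branches are the two coordinate planes and have their standard area
forms. By orthogonality, the symplectic form agrees with the standard
one at the origin. The radial primitive $\beta=P\cdot dx+Q\cdot dy$ of
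their difference therefore vanishes to second order at the origin, and
it satisfies $P(x,0)=Q(0,y)=0$. Hence the primitive
$\beta-d\bigl(x\cdot P(0,y)+y\cdot Q(x,0)\bigr)$ vanishes at every point
of both planes. Its Moser flow fixes these planes, so we get a Darboux
chart in which the branches are the coordinate planes. Such charts
identify neighbourhoods of the double points of $C$ and $C'$.

Since the genera and areas agree, these identifications extend (after
shrinking the charts) to area-preserving diffeomorphisms $C_i\to C_i'$.
Since the self-intersections agree, they extend further to isomorphisms
of the symplectic normal bundles. Exponentiate, using metrics which are
Euclidean in the charts. We obtain a diffeomorphism $\Phi_i$ between
neighbourhoods of $C_i$ and $C_i'$ which is the given identification
near the double points, and such that $\Phi_i^*\omega_2-\omega_1$
vanishes at the points of $C_i$. The fiberwise radial primitive of this
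form vanishes at the points of $C_i$ and near the double points. So
Moser's method makes $\Phi_i$ symplectic without changing it there. The
maps $\Phi_i$ now fit together to a local symplectomorphism near $C$. It
is injective on $C$, and hence on a neighbourhood of $C$.
\end{proof}

\section{K\"ahler potentials for $\omega$}
\label{sec:pot}

We will construct the potential on the curves $E_i$ first. The following
lemma allows us to match its values at the double points. (When
$\Gamma_C$ is a tree, adding constants would suffice.)

\begin{lemma}\label{lem:lower}
Let $\sigma$ be a positive area form on a compact Riemann surface, let
$q$ be a point of the surface and let $c\geq0$. There is a smooth
function $g$, supported in any prescribed neighbourhood of $q$, such
that $g(q)=-c$ and $\sigma+dd^cg>0$.
\end{lemma}

\begin{proof}
Take a holomorphic coordinate $x$ centered at $q$ and a cut-off function
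$\kappa$ with small support which equals $1$ on a disk $D$ around $q$.
For $0<\eta\leq1$ put $g_\eta=\kappa\log(|x|^2+\eta)$. This function is
subharmonic on $D$, and outside $D$ its second derivatives are bounded
independently of $\eta$. So there is an $\epsilon>0$ with
$\sigma+\epsilon\,dd^cg_\eta>0$ for all $\eta$. Take
$g=\epsilon g_\eta$ with $\eta=e^{-c/\epsilon}$.
\end{proof}

\begin{theorem}\label{thm:pot}
For any positive real numbers $A_1,\dots,A_m$ there are a neighbourhood
$U$ of $E$ in $\tilde S$, a K\"ahler form $\Omega$ on $U$ and a smooth
function $\varphi$ on $U-E$ such that
\begin{enumerate}
\item $\Omega=dd^c\varphi$ on $U-E$, and $\varphi$ tends to $-\infty$
  along $E$;
\item $\int_{E_i}\Omega=A_i$ for all $i$;
\item the curves $E_i$ meet $\Omega$-orthogonally.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathbf a=(a_i)$ be the solution of $I\mathbf a=-\mathbf A$, where
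$\mathbf A=(A_i)$. We claim that all $a_i$ are positive. Write
$\mathbf a=\mathbf a^+-\mathbf a^-$, where the vectors $\mathbf a^\pm$
are nonnegative and have disjoint supports. The off-diagonal entries of
$I$ are nonnegative, so
\[
\mathbf a^-\cdot I\mathbf a^-
=\mathbf a^-\cdot I\mathbf a^++\mathbf a^-\cdot\mathbf A\geq0,
\]
and $\mathbf a^-=0$ by negative definiteness. If some $a_i$ were zero,
we would get $-A_i=\sum_{j\neq i}I_{ij}a_j\geq0$, which is false. This
proves the claim.

Near each double point $q\in E_i\cap E_j$ fix holomorphic coordinates
$(x,y)$ with $E_i=\{y=0\}$ and $E_j=\{x=0\}$. For each $k$ let $s_k$ be
the section of $\mathcal O(E_k)$ with divisor $E_k$. Choose Hermitian
metrics on these line bundles so that near every such $q$ we have
$|s_i|=|y|$, $|s_j|=|x|$ and $|s_k|=1$ for $k\neq i,j$. Put
\[
\psi=\sum_k a_k\log|s_k|^2 .
\]
Away from $E_k$, the form $-dd^c\log|s_k|^2$ is the Chern form of
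$\mathcal O(E_k)$. Therefore $dd^c\psi$ extends across $E$ to a smooth,
closed, real $(1,1)$-form $\Theta$. This form vanishes near the double
points, and
\[
\int_{E_i}\Theta=-\sum_k a_k\,E_k\cdot E_i=A_i>0 .
\]

On a compact Riemann surface, every real 2-form with integral zero is
$dd^c$ of a real function. So there are smooth functions $f_i$ on $E_i$
with $\Theta|_{E_i}+dd^cf_i>0$. At each double point $q\in E_i\cap E_j$
use Lemma~\ref{lem:lower} to lower the larger of $f_i(q)$ and $f_j(q)$
until the two are equal, leaving the values at the other double points
unchanged. By a partition of unity, the $f_i$ then extend to a smooth
function $f$ on $\tilde S$ which near each such $q$ is given by
\[
f(x,y)=f_i(x)+f_j(y)-f_i(q).
\]
The form $\Theta'=\Theta+dd^cf$ is positive on each $TE_i$. Near a
double point it equals $dd^cf_i(x)+dd^cf_j(y)$, so there it is positive
definite and makes the two branches orthogonal.

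It remains to achieve positivity in the normal directions. Let
$G=\prod_k|s_k|^2$. Locally $G=e^u|w|^2$, where $u$ is smooth and $w$ is
a reduced holomorphic equation of $E$. At the points of $E$ we thus have
\[
dd^cG=\tfrac{\sqrt{-1}}{2\pi}\,e^u\,dw\wedge d\bar w .
\]
This form is semipositive. It is zero at the double points, and at the
other points of $E$ its kernel is the tangent line of $E$. Consequently
$dd^cG(v,Jv)>0$ on the compact set of unit vectors $v\in T\tilde S|_E$
with $\Theta'(v,Jv)\leq0$, where $J$ is the complex structure. For a
large constant $K$, the form $\Omega=\Theta'+K\,dd^cG$ is therefore
positive definite at all points of $E$, and so on a neighbourhood $U$ of
$E$.

Set $\varphi=\psi+f+KG$. Property (1) holds because all $a_k$ are
positive, (2) holds because $\Omega-\Theta$ is exact, and (3) holds
because $\Omega=\Theta'$ at the double points.
\end{proof}

Truncating the potential now contracts $C$ to the singular point of $S$.

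\begin{corollary}\label{cor:contract}
For some $R>0$, the pair $(N_R,E)$ can be identified with a
neighbourhood of $C$ in $\Int\nu C$ so that the following holds. There
is a symplectic form $\omega'$ on $X-C$ which equals $\omega$ on
$X-N_R$, and which equals $p^*\omega_0$ on $N_r-E$ for all small $r$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:pot} with $A_i=\int_{C_i}\omega$. The form
$dd^c\rho=p^*\omega_0$ is exact and semipositive on $\tilde S$, and is
positive definite away from $E$. It vanishes at the double points, since
$p$ is constant on both branches and so $dp=0$ there. Hence
$\Omega+dd^c\rho$ is a K\"ahler form which still satisfies (2) and (3).
By Proposition~\ref{prop:moser}, after shrinking $U$ we can identify
$(U,E)$ with a neighbourhood of $C$ in $\Int\nu C$ so that
\[
\omega=dd^c(\varphi+\rho)\qquad\text{on } U-E .
\]

Choose $R$ with $N_R\subset U$, and a number
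$M<\min_{\partial N_R}\varphi$. Let $h\colon\R\to\R$ be a smooth,
nondecreasing, convex function which is constant on $(-\infty,M-1]$ and
satisfies $h(s)=s$ for $s\geq M$. On $N_R-E$ define
\[
\omega'=dd^c\bigl(h(\varphi)+\rho\bigr)
=h'(\varphi)\,\Omega+h''(\varphi)\,d\varphi\wedge d^c\varphi+dd^c\rho .
\]
The first two terms on the right are semipositive and the third is
positive definite, so $\omega'$ is K\"ahler. Near $\partial N_R$ it
equals $\omega$, and we extend it by $\omega$ over $X-N_R$. For small
$r$ we have $\varphi<M-1$ on $N_r-E$, and there
$\omega'=dd^c\rho=p^*\omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\omega'$ and a small $r<R$ as in Corollary~\ref{cor:contract}, and
consider the shells
\[
Z_t=S_t\cap\{r/2\leq|z|\leq r\}.
\]
Along the compact set $Z_0$ the map $\tau$ is a submersion, and $S$ is
transverse to both boundary spheres. By Ehresmann's theorem, for small
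$|t|$ there is a smooth family of diffeomorphisms $F_t\colon Z_0\to Z_t$
with $F_0=\mathrm{id}$. Fix a smooth function $\chi$ on $Z_0$ which is
$0$ near the inner boundary and $1$ near the outer boundary, and put
\[
\alpha_t=d\bigl(\chi\,\lambda+(1-\chi)\,F_t^*\lambda\bigr).
\]
These closed forms on $Z_0$ depend smoothly on $t$, and
$\alpha_0=\omega_0|_{Z_0}$ is symplectic. So we can fix a small $t\neq0$
for which $\alpha_t$ is symplectic and $W=S_t\cap B_r$ is the Milnor
fiber.

Equip $W$ with the restriction of $\omega_0$ on the complex submanifold
$S_t\cap B_{r/2}$, and with $(F_t^{-1})^*\alpha_t$ on $Z_t$. Where
$\chi$ vanishes identically the second form is also $\omega_0$, so this
defines a symplectic form on $W$. Near the outer boundary of $Z_0$ we
have $\alpha_t=\omega_0$. Thus $F_t\circ p$ maps a collar of
$\partial N_r$ in $(N_r-E,\omega')$ symplectomorphically onto a collar
of $\partial W$ in $W$. It follows that
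\[
(X-\Int N_r)\cup_{F_t\circ p}W
\]
carries a symplectic form which is $\omega'$ on the first piece. In
particular, this form is $\omega$ on $X-\nu C$.

Finally, by (T1) and (T2) the region $\nu C-\Int N_r$ is a collar, so
its union with $W$ is diffeomorphic to $W_C$, preserving orientations.
Restricting such a diffeomorphism to the boundary gives the map $\phi$,
and the symplectic manifold just constructed is $X_C$.
\end{proof}

\section{An example}
\label{sec:example}

We illustrate the construction with a single surface of possibly high
genus.

\subsection*{The singularity}
Let $P$ be a homogeneous polynomial of degree $k\geq2$ which defines a
smooth curve in $\mathbb{CP}^2$, and let $S=\{P=0\}\subset\C^3$. Blowing
up the origin gives a resolution
$\tilde S\subset\C^3\times\mathbb{CP}^2$. Its exceptional curve $E$ has
genus $g=(k-1)(k-2)/2$ and self-intersection $-k$. The surfaces
$S_t=\{P=t\}$ form a smoothing.

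\subsection*{Symplectic surgery}
Suppose that $C\subset(X,\omega)$ is a symplectic surface of genus $g$,
self-intersection $-k$ and area $A$. The form $dd^c\log|z|^2$ extends to
$\tilde S$ as the pull-back of the Fubini--Study form, and it gives $E$
area $k$. Hence $dd^c\bigl(\frac Ak\log|z|^2+|z|^2\bigr)$ extends to a
K\"ahler form on $\tilde S$, which is a model for $\omega$ near $C$. The
proof of Corollary~\ref{cor:contract} applies with
$\varphi=\frac Ak\log|z|^2$ and gives
\[
\omega'=dd^c\Bigl(h\bigl(\tfrac Ak\log|z|^2\bigr)+|z|^2\Bigr).
\]
Near the origin this is $\omega_0$, and there the cone $\{P=0\}$ is
exchanged for $\{P=t\}$.

\begin{remark}
In the general case too, $\omega'=p^*d\lambda$ near $\partial N_r$, and
$\lambda$ restricts to a contact form for the Milnor fillable contact
structure on the link $S\cap\partial B_r$. So $(X-\Int N_r,\omega')$ is
a strong concave filling of that structure. By the gluing theorem of
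\cite{Etn}, any strong convex filling of it can therefore be used, after
rescaling, in place of $W_C$. This does not require identifying the
contact structure on the particular convex neighbourhood of \cite{GS},
and we have not done so.
\end{remark}

\end{document}
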